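\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Which Subsystems of a Carleson Frame Are Frames?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Carleson frames $\{D^kg\}_{k=0}^\infty$ for which the moduli of the eigenvalues form a Carleson sequence. We prove that every subsequence with bounded gaps is a frame, whatever the arguments of the eigenvalues. For nontangential spectrum, and in particular for positive spectrum, we find all frame subsequences: it suffices to test the lower frame inequality on the eigenvectors. For positive spectrum we also treat arbitrary sets of real exponents and determine the critical density.
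\end{abstract}

\maketitle

\section{Introduction}

Carleson frames were discovered in the study of dynamical sampling \cite{ACMT}. They were named in \cite{CHPS}, where it was noticed that most of their elements can be deleted without loss of the frame property. In this note we ask exactly which elements have to be kept.

We first fix the setting. A sequence $\ZZ=\{z_j\}_{j\in\N_0}$ in the open unit disc is a \emph{Carleson sequence} if
\[
\inf_k\prod_{j\ne k}\left|\frac{z_k-z_j}{1-\overline{z_k}z_j}\right|>0 .
\]
Let $D\delta_j=z_j\delta_j$ on $\ell^2(\N_0)$, and let $g=(\sqrt{1-|z_j|^2})_{j\in\N_0}$. Then $\{D^kg\}_{k\in\N_0}$ is a frame, and every Carleson frame has this form up to a change of basis \cite{ACMT}. Throughout the paper we assume that
\begin{equation}\label{H}
0<|z_0|<|z_1|<\cdots\quad\text{is a Carleson sequence.}
\end{equation}
We study the \emph{Carleson systems} $\{D^\lambda g\}_{\lambda\in\Lambda}$, where $\Lambda\subset[0,\infty)$. Testing the lower frame inequality on the vectors $\delta_j$ gives a necessary condition, noted for positive spectrum in \cite{GP}:
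\begin{equation}\label{T}
\inf_j\,(1-|z_j|^2)\sum_{\lambda\in\Lambda}|z_j|^{2\lambda}>0 .
\end{equation}

Under \eqref{H}, the system $\{D^{Nk}g\}_{k\in\N_0}$ is a frame for every $N\in\N$ \cite{CHPS}. Krishtal and Miller \cite{KM} proved that $\{D^{Nk+j_k}g\}_{k\in\N_0}$ is a frame for all choices of $j_k\in[0,N)$ when the spectrum is positive; see also \cite{CHS}. Their theorem has been extended in two directions, often for more general operators than ours.

For positive spectrum, a set $\Lambda$ that has a natural density gives a frame if and only if this density is positive and finite \cite{KMb}. Wu \cite{Wu1} showed by a clustered example that the weaker condition $\#(\Lambda\cap[0,R])\asymp R$ is not enough. Universal weighted sampling, necessary counting conditions, and sampling designs of critical size are studied in \cite{Wu2,Wu3,KW}.

For complex spectrum, the results of \cite{KMM} apply in a sector $|\arg z|\le c$, and for the exponents $Nk+j_k$ they require $Nc<\pi$. For spectrum in a Stolz-type region at $1$ and $\Lambda$ of positive finite natural density, \cite{Wu1} reduces the frame property to completeness.

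We prove the following results.
\begin{itemize}
\item For integer $j_k$, the theorem of Krishtal and Miller holds under \eqref{H} alone, with no restriction on the arguments of the eigenvalues (Theorem \ref{main}(a)).
\item If $\ZZ$ lies in finitely many Stolz angles, then a set $\Lambda\subset\N_0$ gives a frame \emph{if and only if} \eqref{T} holds (Theorem \ref{main}(b)). For positive spectrum the same is true for all relatively separated sets of real exponents (Corollary \ref{sep}).
\item For positive spectrum and arbitrary $\Lambda$, we give necessary and sufficient counting conditions that differ only at the critical density, together with an exact criterion that decides the critical case (Theorem \ref{pos}).
\end{itemize}
The main contributions are Theorem \ref{main} and part (i) of Theorem \ref{pos}. Parts (ii) and (iii) of the latter rest on the alternation technique of de Boor, Friedland and Pinkus \cite{BFP}. Total positivity has recently been used in a similar spirit in \cite{DGLST,Wu3,KW}, and we claim no priority for this method.

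We shall need some standard facts \cite{Pinkus}. A matrix is \emph{strictly totally positive} if all its minors are positive. We write $A[\alpha]$ for the principal submatrix of $A$ with index set $\alpha$.

\begin{prop}\label{TP}
If $s_0>\dots>s_n$ and $t_0<\dots<t_n$, then the matrix $(e^{-s_jt_i})$ is strictly totally positive. In particular, a nontrivial combination of $d$ real exponentials has at most $d-1$ real zeros. If $A$ is a strictly totally positive square matrix, then $(-1)^{i+j}(A^{-1})_{ij}>0$ and $\det A\le\det A[\alpha]\det A[\alpha^c]$.
\end{prop}

Section \ref{sec:loc} reduces the frame inequality to a local estimate. We prove that estimate by passing to limits of rescaled systems, as in Beurling's sampling theory. The limits are handled by quasianalyticity in Section \ref{sec:complex} and by counting zeros in Section \ref{sec:pos}. One natural statement remains unproved: we do not know whether \eqref{T} is sufficient for every $\Lambda\subset\N_0$ when the arguments are unrestricted. Remark \ref{open} isolates the missing step.

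\section{Carleson Systems: Localization}\label{sec:loc}

Write $z_j=e^{-s_j+i\theta_j}$. The pseudohyperbolic distance between $|z_j|$ and $|z_{j+1}|$ is at most $(s_j-s_{j+1})/(s_j+s_{j+1})$. Hence \eqref{H} provides $q\in(0,1)$ with
\[
s_{j+1}\le qs_j,\qquad j\in\N_0 .
\]
Put $\rho=\sqrt q$ and
\[
F_b(t)=\sum_jb_j\sqrt{s_j}\,z_j^t,\qquad u_j(t)=\sqrt{s_j}\,e^{-s_jt},\qquad W(t)=\max_ju_j(t),
\]
where $b\in\ell^\infty$. Since $1-|z_j|^2\asymp s_j$, the system $\{D^\lambda g\}_{\lambda\in\Lambda}$ is a frame exactly when $\sum_{\lambda\in\Lambda}|F_b(\lambda)|^2\asymp\|b\|_2^2$. The letters $c$ and $C$ will denote positive constants.

The quotient $u_{k+1}/u_k$ is increasing, and it equals $1$ at
\[
\tau_k=\frac{\log(s_k/s_{k+1})}{2(s_k-s_{k+1})}\in\Big(\frac1{2s_k},\frac1{2s_{k+1}}\Big).
\]
Thus $W=u_k$ on $I_k=[\tau_{k-1},\tau_k)$, where $\tau_{-1}=0$. Let $t\in I_k$. For $j>k$ we have $u_j(t)\le\sqrt{e\,s_j/s_{k+1}}\,u_{k+1}(t)$. For $j<k$ we have $u_j(t)\le\sqrt xe^{-(x-1)/2}u_{k-1}(t)$, where $x=s_j/s_{k-1}$. Therefore
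\begin{equation}\label{decay}
u_j(t)\le C\rho^{|j-k|}W(t),\qquad t\in I_k .
\end{equation}
In particular, $\|D^tg\|\asymp W(t)$.

Every Bessel Carleson system satisfies
\begin{equation}\label{B}
\sup_j\sum_{\lambda\in\Lambda}u_j(\lambda)^2<\infty .
\end{equation}
Conversely, assume \eqref{B} and set $\nu_k(b)=\big(\sum_{\lambda\in\Lambda\cap I_k}|F_b(\lambda)|^2\big)^{1/2}$. By \eqref{decay},
\begin{equation}\label{band}
\nu_k(b)\le C\sum_j\rho^{|j-k|}|b_j| ,
\end{equation}
so the system is Bessel by Young's inequality. Note that \eqref{B} holds whenever $\#(\Lambda\cap[0,R])\le C(1+R)$.

The next lemma is a version of the well-known $p$-independence of lower bounds for localized matrices; see \cite{ABK}.

\begin{lem}\label{loc}
Let $\nu_k$, $k\in\N_0$, be any seminorms on $\ell^\infty$ that satisfy \eqref{band} for some $\rho<1$. Let $\mathcal C\subset\ell^\infty$ be invariant under multiplication by bounded positive sequences. If an estimate
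\[
\|(\nu_k(b))_k\|_p\ge c\|b\|_p,\qquad b\in\mathcal C\cap\ell^p,
\]
holds for one $p\in[1,\infty]$, then it holds for every $p\in[1,\infty]$, with a different constant.
\end{lem}

\begin{proof}
Fix $b\in\mathcal C$ and $l\in\N_0$, and put $\phi_j=e^{-\delta|j-l|}$. Then
\[
|\nu_k(\phi b)-\phi_k\nu_k(b)|\le C\sum_j\rho^{|j-k|}(e^{\delta|j-k|}-1)\phi_j|b_j| .
\]
If $\delta$ is small, independently of $b$ and $l$, then the $\ell^p$ norm of the right side is at most $\frac c2\|\phi b\|_p$. The hypothesis, applied to $\phi b$, yields
\[
\tfrac c2|b_l|\le\tfrac c2\|\phi b\|_p\le\|(\phi_k\nu_k(b))_k\|_p\le\sum_ke^{-\delta|k-l|}\nu_k(b).
\]
Young's inequality finishes the proof.
\end{proof}

Consequently, under \eqref{B}, the system is a frame if and only if
\begin{equation}\label{sup}
\sup_k\nu_k(b)\ge c\|b\|_\infty,\qquad b\in\ell^\infty .
\end{equation}

\section{Carleson Systems: Complex Spectrum}\label{sec:complex}

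In this section $\Lambda\subset\N_0$, so \eqref{B} is automatic. We call $\ZZ$ \emph{nontangential} if one can write $\theta_j=\alpha_j+\eta_j$, where $\alpha_j$ takes finitely many values and $|\eta_j|\le Ms_j$ for some $M$. This means that $\ZZ$ lies in a finite union of Stolz angles.

Our first ingredient is a quasianalyticity lemma. The frequencies $c_j$ in it are unrestricted, so the function $f$ need not be differentiable.

\begin{lem}\label{QA}
Let $J\subset\Z$ be an interval containing $0$. For $j\in J$, let $\sigma_j>0$ satisfy $\sigma_{j+1}\le q\sigma_j$, let $c_j\in\R$, and let $\beta_j$ be bounded. If
\[
f(x)=\sum_{j\in J}\beta_j\sqrt{\sigma_j}\,e^{(-\sigma_j+ic_j)x}
\]
vanishes on a nondegenerate subinterval of $(0,\infty)$, then all $\beta_j$ are zero.
\end{lem}

\begin{proof}
Let $f=0$ on $[x_0,x_0+\ell]$, where $x_0>0$. Put $\lambda_j=\sigma_j-ic_j$ and $\mu_j=\lambda_j+1$, and write
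\[
h(x)=e^{-x}f(x_0+x)=\sum_ja_je^{-\mu_jx},\qquad x\ge0 .
\]
Then $|a_j|\le Ce^{-\gamma|j|}$ with $\gamma=-\log\rho$, and $h=0$ on $[0,\ell]$. We claim that $h=0$ on $[0,(1+\gamma/25)\ell]$. In what follows, norms are taken in $L^2(0,\infty)$.

Let $h_n$ be the partial sum over $|j|\le n$, so that $\|h-h_n\|\le Ce^{-\gamma n}$. Put
\[
Y=\frac{2\gamma n}{\ell},\qquad B_n(w)=\prod_{j\in J,\ |j|\le n}\frac{w+\mu_j}{w+\mu_j+Y}.
\]
Each factor has modulus at most $1$ for $\operatorname{Re}w\ge-Y/2$. Hence multiplication of the Laplace transform by $B_n$ defines a contraction $T_n$ on $L^2(0,\infty)$ that commutes with right translations.

The Laplace transform of $T_nh_n$ is $B_n(w)\sum_{|j|\le n}a_j/(w+\mu_j)$. It is analytic for $\operatorname{Re}w\ge-Y/2$, and it is bounded there by $\sum|a_j|/|w+\mu_j+Y|$. By the Paley--Wiener theorem, $\|e^{Yx/2}T_nh_n\|\le C$. Since $T_nh$ vanishes on $[0,\ell]$, we obtain
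\[
\|T_nh\|\le\|h-h_n\|+Ce^{-Y\ell/2}\le Ce^{-\gamma n}.
\]
The function $\tilde h=h(\ell+\cdot)$ satisfies $\|T_n\tilde h\|=\|T_nh\|$. On the line $\operatorname{Re}w=X:=12n/\ell$ we have
\[
|B_n(w)|\ge(1+Y/X)^{-(2n+1)}\ge e^{-3nY/X}=e^{-\gamma n/2}.
\]
Plancherel's theorem on this line gives $\|e^{-Xx}\tilde h\|\le Ce^{-\gamma n/2}$. So the $L^2$ norm of $\tilde h$ on $[0,\gamma\ell/25]$ is at most $Ce^{-\gamma n/50}$. Letting $n\to\infty$ proves the claim.

Iterating the claim, we find that $\sum a_je^{-\lambda_jx}=0$ for all $x\ge0$. We finish as in \cite{BSZ}. Fix $k\in J$. Since $\sum\sigma_j/(1+\sigma_j^2)<\infty$, there is a Blaschke product $B$ in the right half-plane whose zeros are the $\lambda_j$ with $j\ne k$. Let $\Psi(w)=B(w)/(1+w)$. For $\delta>0$, the function $\Psi(\cdot+\delta)$ is the Laplace transform of an integrable function, so $\sum a_j\Psi(\lambda_j+\delta)=0$. Dominated convergence as $\delta\to0$ gives $a_k\Psi(\lambda_k)=0$, and so $a_k=0$.
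\end{proof}

The second ingredient is a lower bound at a single time scale.

\begin{lem}\label{key}
Given $N\in\N$ and $0<\eps\le1/2$, there are $k_0$ and $c>0$ with the following property. Let $k\ge k_0$, let $|b_k|\ge\frac12\|b\|_\infty$, and let $E\subset\N_0$. Assume that either
\begin{enumerate}
\item[(a)] $E$ meets every set of $N$ consecutive elements of $\N_0$, or
\item[(b)] $\ZZ$ is nontangential and $\#(E\cap[0,1/(\eps s_k)])\ge\eps/s_k$.
\end{enumerate}
Then
\begin{equation}\label{window}
\sum_{t\in E,\ \eps/2\le s_kt\le1/\eps}|F_b(t)|^2\ge c|b_k|^2 .
\end{equation}
\end{lem}

\begin{proof}
Suppose not. Then there are $k_n\to\infty$, vectors $b^{(n)}$ with $\|b^{(n)}\|_\infty=1$, and sets $E_n$, all satisfying the same one of the two hypotheses, for which the sum in \eqref{window} tends to $0$. Abbreviate $s=s_{k_n}$ and $\vartheta_j=\theta_{k_n+j}$; both depend on $n$. Along a subsequence, for every $j\in\Z$,
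\[
s_{k_n+j}/s\to\sigma_j\in[0,\infty],\qquad b^{(n)}_{k_n+j}\to\beta_j,\qquad e^{i\vartheta_j}\to\zeta_j .
\]
Let $J=\{j:0<\sigma_j<\infty\}$. Then $0\in J$ and $\beta_0\ne0$.

We next separate the phases into slow and fast parts. Let $\Z^{(J)}$ be the countable group of finitely supported integer sequences on $J$. Write $\langle x\rangle\in(-\pi,\pi]$ for the residue of $x$ modulo $2\pi$. We may assume that
\[
\psi(m)=\lim_n\,\langle m\cdot\vartheta\rangle/s\in[-\infty,\infty]
\]
exists for all $m\in\Z^{(J)}$. Since $s\to0$, the set $\Gamma$ on which $\psi$ is finite is a subgroup, and $\psi$ is additive on it. As $\R$ is divisible, there are real numbers $c_j$ with $\psi(m)=\sum_jm_jc_j$ for all $m\in\Gamma$.

In case (b) we make a specific choice. We may assume that each $\alpha_{k_n+j}$ is eventually constant in $n$ and that each $\eta_{k_n+j}/s$, $j\in J$, converges. The latter limits can serve as $c_j$, and then $|c_j|\le M\sigma_j$.

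Put $\omega_n(t)=(e^{i(\vartheta_j-c_js)t})_{j\in J}\in\TT^J$. Let $H\subset\TT^J$ be the annihilator of $\Gamma$, with Haar probability measure $d\omega$. We claim that
\begin{equation}\label{weyl}
s\sum_{t\in\Z}\delta_{(st,\,\omega_n(t))}\longrightarrow dx\otimes d\omega\quad\text{vaguely on }\R\times\TT^J .
\end{equation}
It suffices to test against $\varphi(x)\omega^m$, where $\varphi\in C_c^1(\R)$. This produces $s\sum_t\varphi(st)e^{i\xi_nt}$ with $\xi_n=\langle\sum_jm_j(\vartheta_j-c_js)\rangle$. If $m\in\Gamma$, then $\xi_n/s\to0$ and the sum tends to $\int\varphi$. If $m\notin\Gamma$, then $|\xi_n|/s\to\infty$, and summation by parts shows that the sum tends to $0$. This proves \eqref{weyl}.

For $0\le h<N$ define a continuous function on $(0,\infty)\times\TT^J$ by
\[
\Phi_h(x,\omega)=\sum_{j\in J}\beta_j\zeta_j^h\omega_j\sqrt{\sigma_j}\,e^{(-\sigma_j+ic_j)x}.
\]
Lacunarity makes the tails of all the series uniformly small, and the terms with $j\notin J$ disappear in the limit. Hence
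\[
s^{-1/2}F_{b^{(n)}}(t+h)=\Phi_h(st,\omega_n(t))+o(1),
\]
uniformly for $st$ in compact subsets of $(0,\infty)$.

In case (a), the sum of $\min_h|F_{b^{(n)}}(t+h)|^2$ over $1/2\le st\le1$ is at most $N$ times the sum in \eqref{window}. By \eqref{weyl} and continuity, $\min_h|\Phi_h|=0$ on $(1/2,1)\times H$. Fix $\omega\in H$. The closed zero sets of the $N$ functions $\Phi_h(\cdot,\omega)$ cover an interval, so one of them contains an interval. This contradicts Lemma \ref{QA}.

In case (b), restrict the measures in \eqref{weyl} to those $t$ that occur in \eqref{window}. A subsequence converges to a measure of mass at least $\eps/2$. This measure is dominated by $dx\otimes d\omega$, and $\Phi_0$ vanishes on its support. By Fubini's theorem, $\Phi_0(\cdot,\omega)$ vanishes on a set of positive measure for some $\omega$. Because $|c_j|\le M\sigma_j$, this function is analytic in a sector around $(0,\infty)$, so it vanishes identically. This again contradicts Lemma \ref{QA}.
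\end{proof}

We now combine the two lemmas. Applied to time shifts, Lemma \ref{key} also yields completeness, so no M\"untz-type theorem is needed.

\begin{thm}\label{main}
Assume \eqref{H}, and let $\Lambda\subset\N_0$ be infinite.
\begin{enumerate}
\item[(a)] If $\Lambda$ has bounded gaps, then $\{D^\lambda g\}_{\lambda\in\Lambda}$ is a frame. In particular, $\{D^{Nk+j_k}g\}_{k\in\N_0}$ is a frame for all $N\in\N$ and all $j_k\in\{0,\dots,N-1\}$.
\item[(b)] If $\ZZ$ is nontangential, then $\{D^\lambda g\}_{\lambda\in\Lambda}$ is a frame if and only if \eqref{T} holds.
\end{enumerate}
\end{thm}

\begin{proof}
Only sufficiency needs proof. The exponents $\lambda>1/(\eps s_j)$ contribute $O(e^{-2/\eps})$ to the expression in \eqref{T}. So in case (b) there is $\eps\in(0,1/2]$ with
\begin{equation}\label{count}
\#(\Lambda\cap[0,1/(\eps s_j)])\ge\eps/s_j,\qquad j\in\N_0 .
\end{equation}
Suppose that \eqref{sup} fails. Take $b^{(n)}$ and $k_n$ with $\|b^{(n)}\|_\infty=1$, $|b^{(n)}_{k_n}|\ge1/2$, and $\sup_k\nu_k(b^{(n)})\to0$. The range of summation in \eqref{window} meets a bounded number of the intervals $I_l$. Hence Lemma \ref{key} forces $(k_n)$ to be bounded. A subsequence of $(b^{(n)})$ then converges coordinatewise to a nonzero $b\in\ell^\infty$ with $F_b=0$ on $\Lambda$. The support of $b$ is infinite, since otherwise the last term of $F_b$ would dominate at infinity.

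For $t\in\N_0$ put $b^t=(b_jz_j^t)_j$, and choose $k(t)$ with $|b^t_{k(t)}|\ge\frac12\|b^t\|_\infty$. Since the moduli $|z_j|$ increase strictly and $b$ has infinite support, $k(t)\to\infty$. The function $F_{b^t}=F_b(t+\cdot)$ vanishes on $(\Lambda-t)\cap\N_0$. In case (a) this contradicts Lemma \ref{key}.

In case (b), put $\delta=\eps/8$ and $\ell(t)=1/(\delta s_{k(t)})$. Lemma \ref{key}, with $\delta$ in place of $\eps$, provides an integer $t_0$ such that
\[
\#(\Lambda\cap[t,t+\ell(t)])<\delta^2\ell(t)\quad\text{for all integers }t\ge t_0 .
\]
Define $t_{i+1}=t_i+\lceil\ell(t_i)\rceil$. Then $\#(\Lambda\cap[0,t_i))\le2\delta^2t_i$ for large $i$. Applying \eqref{count} with $j=k(t_i)$, we get $\eps\delta\ell(t_i)\le2\delta^2t_{i+1}$, that is, $\ell(t_i)\le t_{i+1}/4$. Thus $t_{i+1}\le2t_i$ for large $i$. It follows that $\#(\Lambda\cap[0,R])\le4\delta^2R<\eps^2R$ for all large $R$, which contradicts \eqref{count}.
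\end{proof}

\begin{rem}
For $\Lambda\subset\N_0$, conditions \eqref{T} and \eqref{count} are equivalent. So for nontangential spectrum every set of positive lower density gives a frame. The converse holds when the ratios $s_j/s_{j+1}$ are bounded. When they are unbounded, $\N_0\cap\bigcup_j[1/s_j,2/s_j+1]$ has lower density zero and still gives a frame. Some hypothesis such as \eqref{H} is needed in Theorem \ref{main}: if $z_k^N=z_l^N$ with $k\ne l$, then $\{D^{Nn}g\}_{n\in\N_0}$ is incomplete, as observed in \cite{KM}.
\end{rem}

\begin{rem}\label{open}
Nontangentiality was used only to pass from a zero set of positive measure to an interval of zeros. If Lemma \ref{QA} holds for zero sets of positive measure, then Theorem \ref{main}(b) holds for all spectra satisfying \eqref{H}. We have not been able to prove this form of the lemma.
\end{rem}

\section{Carleson Systems: Positive Spectrum}\label{sec:pos}

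From now on $\ZZ\subset(0,1)$, and $\Lambda\subset[0,\infty)$ is any set satisfying \eqref{B}. The example in \cite{Wu1} shows that \eqref{T} no longer suffices. The difficulty is that one tight cluster of exponents may account for \eqref{T} at several indices $j$. The following definition, modelled on the Schoenberg--Whitney condition for splines, rules this out.

\begin{defn}
A \emph{chain} in $\Lambda$ is a sequence of finite \emph{blocks} $\Lambda_i\subset\Lambda$, $i\in\N_0$, with \emph{labels} given by a nondecreasing surjection $\pi:\N_0\to\N_0$, such that for some $\eps>0$ and all $i$,
\begin{equation}\label{chain}
\sum_{\lambda\in\Lambda_i}u_{\pi(i)}(\lambda)^2\ge\eps,\qquad s_{\pi(i)}(\min\Lambda_{i+1}-\max\Lambda_i)\ge\eps .
\end{equation}
The chain is \emph{redundant} if, for some $L$, any $L$ consecutive labels include one that is used more than once.
\end{defn}

By \eqref{decay} and \eqref{B}, the points with $u_j(\lambda)<\eta W(\lambda)$ contribute at most $C\sum_k\min(\eta,\rho^{|j-k|})^2$ to $\sum_\lambda u_j(\lambda)^2$. After shrinking the blocks and $\eps$, we may therefore assume that $u_{\pi(i)}\ge\eps W$ on $\Lambda_i$. Then there is $K$ such that a block with label $j$ meets only those $I_k$ with $|k-j|\le K$, and
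\begin{equation}\label{place}
\Lambda_i\subset[1/s_{j-K},1/s_{j+K}]\quad\text{if }j=\pi(i)\ge K .
\end{equation}

We begin by counting zeros. The use of Rolle's theorem to prove density theorems goes back at least to \cite{GRS}.

\begin{lem}\label{zeros}
Let $J\subset\Z$ be an infinite interval, let $0<\sigma_{j+1}\le q\sigma_j$, and let $(\beta_j)_{j\in J}$ be real, bounded and nonzero. Let $Z(l,k)$ be the number of zeros of $f(y)=\sum_{j\in J}\beta_j\sqrt{\sigma_j}e^{-\sigma_jy}$ in $[1/\sigma_l,1/\sigma_k]$. Then
\[
\liminf_{k-l\to\infty}\frac{Z(l,k)}{k-l}\le1 .
\]
\end{lem}

\begin{proof}
We may assume that $\beta$ has infinite support. Put $a_j=\beta_j\sqrt{\sigma_j}$, and call $k$ a \emph{peak} if $|a_k|=\max_{j\ge k}|a_j|>0$. Let $Q=\prod_{r\ge1}(1-q^r)^{-1}$, and fix $m\in\N$ with $Qq^m/(1-q^m)\le1/6$. For a peak $k$ and $l\le k$, put $P(x)=x^m\prod_{l\le i<k}(x+\sigma_i)$. Then
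\[
\frac{P(d/dy)f(y)}{a_kP(-\sigma_k)}=e^{-\sigma_ky}+R_+(y)+R_-(y),
\]
where $R_+$ collects the terms with $j>k$ and $R_-$ those with $j<l$. For $j>k$ we have $|P(-\sigma_j)/P(-\sigma_k)|\le Qq^{m(j-k)}$, so $|R_+|\le1/6$. Hence $P(d/dy)f$ has no zeros on any subinterval of $(0,1/\sigma_k]$ where $|R_-|\le1/6$. By Rolle's theorem, $f$ has at most $k-l+m$ zeros on such an interval.

If $J$ has a least element $l$, then $R_-=0$ and there are infinitely many peaks. This proves the lemma in that case.

Otherwise, fix a peak $k$ and rescale so that $\sigma_k=1$. Let $0<\delta<1$ and $l_n=k-\lceil(1+\delta)^n\rceil$. Since $\log\sigma_{l_n}\ge c(1+\delta)^n$, there are infinitely many $n$ with
\[
\log\sigma_{l_{n+1}}\ge(1+\delta/2)\log\sigma_{l_n}.
\]
For such an $n$ take $l=l_{n+1}$. If $j<l$ and $y\ge1/\sigma_{l_n}$, then $\sigma_jy\ge\sigma_j^{\delta/(2+\delta)}$ and $k-l\le C\log\sigma_j$. Also $|P(-\sigma_j)/P(-1)|\le Q\sigma_j^{m+k-l}$. Therefore, for $y\ge1/\sigma_{l_n}$,
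\[
|R_-(y)|\le C\sum_{j<l}\exp\big(C\log^2\sigma_j-\sigma_j^{\delta/(2+\delta)}\big),
\]
with $C$ independent of $n$. The right side is the tail of a convergent series. So for infinitely many $n$,
\[
Z(l_n,k)\le k-l_{n+1}+m\le(1+2\delta)(k-l_n).\qedhere
\]
\end{proof}

\begin{lem}\label{suff}
If $\Lambda$ contains a redundant chain, then \eqref{sup} holds.
\end{lem}

\begin{proof}
Discarding blocks, we may assume that no label is used more than twice. Suppose that real vectors $b^{(n)}$ satisfy $\|b^{(n)}\|_\infty=1$ and $\sup_k\nu_k(b^{(n)})\to0$. In each block, with label $j$ say, choose a point $t$ that minimizes $|F_{b^{(n)}}|/u_j$. We call it a \emph{node}; it depends on $n$. By \eqref{chain}, these minima tend to $0$ uniformly over the blocks.

\emph{Step 1: the limit system.} Choose $k_n$ with $|b^{(n)}_{k_n}|\ge1/2$. We may assume that $k_n$ is constant or that $k_n\to\infty$. In the latter case we shift all indices by $k_n$. Pass to a subsequence along which the pattern of repeated labels stabilizes, and along which the coefficients and all the quantities $s_l/s_j$, $s_lt$, $u_l(t)/u_j(t)$ have finite or infinite limits. We obtain a bounded nonzero sequence $\beta$, indexed by $\N_0$ or by $\Z$. For a node $t$ with label $j$ we have $u_l(t)/u_j(t)\le C\rho^{|l-j|}$, and hence
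\begin{equation}\label{row}
\sum_l\beta_l\lim\frac{u_l(t)}{u_j(t)}=0,\qquad\text{where}\quad\frac{u_l(t)}{u_j(t)}=\sqrt{s_l/s_j}\,e^{(s_j-s_l)t}.
\end{equation}

Cut the index set between $j$ and $j+1$ whenever $s_{j+1}/s_j\to0$, and call the resulting intervals \emph{runs}. If no shift was made, there is only one run. For a run $J$, fix $j_0\in J$ and put
\[
\sigma_j=\lim s_j/s_{j_0},\qquad f_J(y)=\sum_{j\in J}\beta_j\sqrt{\sigma_j}e^{-\sigma_jy}.
\]
A node with label in $J$ has \emph{position} $y=\lim s_{j_0}t\in[0,\infty]$. By \eqref{chain}, the positions within a run increase strictly as long as they are finite. In particular, only the first node of a run can have position $0$. The limits in \eqref{row} are finite, so only a node with label $\max J$ can have position $\infty$.

If $0<y<\infty$, then the other runs do not contribute to \eqref{row}, and $f_J(y)=0$. We regard $\infty$ as a zero of $f_J$ if $\beta_{\max J}=0$. With this convention, a nonzero $f_J$ with $\#J=d$ has at most $d-1$ zeros in $[0,\infty]$.

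\emph{Step 2: infinite runs.} Let $J$ be infinite. By \eqref{place} and redundancy, $f_J$ has at least $(1+1/L)(k-l)-C$ zeros in $[1/\sigma_l,1/\sigma_k]$ for all $l<k$ in $J$. By Lemma \ref{zeros}, $\beta$ vanishes on $J$. In particular, we may assume that the index set is $\Z$.

\emph{Step 3: junctions.} Let $J'$ be the run following $J$, and let $m=\max J$. The nodes of $J$ at $\infty$ and the node of $J'$ at $0$, if present, are said to lie at the \emph{junction} of the two runs. Put $r=s_{m+1}/s_m$, so that $r\to0$, and let
\[
\kappa(t)=u_{m+1}(t)/u_m(t)=\sqrt r\,e^{(1-r)s_mt}.
\]
A node of $J$ at the junction has $\kappa(t)\le1/\eps$, which implies $s_{m+1}t\to0$. A node of $J'$ at the junction has $\kappa(t)\ge\eps$, which implies $s_mt\to\infty$. So in both cases $s_mt\to\infty$ and $s_{m+1}t\to0$, and \eqref{row} becomes
\begin{equation}\label{junction}
\beta_m+\kappa\varphi=0,\qquad\kappa=\lim\kappa(t),\qquad\varphi=f_{J'}(0)/\sqrt{\sigma_{m+1}}.
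\end{equation}
Here $\kappa<\infty$ for nodes of $J$, and $\kappa>0$ for the node of $J'$. If $\kappa=\infty$, the equation is read as $\varphi=0$.

If two nodes lie at the same junction, then \eqref{chain} shows that their limits satisfy $\kappa\le e^{-(1-q)\eps}\kappa'$ and $\kappa<\infty$. Either $\kappa\ne\kappa'$, and then $\beta_m=\varphi=0$; or $\kappa=\kappa'=0$, and then both nodes belong to $J$ and $\beta_m=0$.

Call a node \emph{defective} if its position is not a zero of the function of its run. We have shown that a defective node lies at a junction and is the only node there. By \eqref{junction}, the functions of both adjacent runs are then nonzero.

\emph{Step 4: finite runs.} Take a run whose function is nonzero. By Step 2 it has a finite number $d$ of elements. One node for each label gives $d$ distinct positions, so the run has a defective node.

Suppose that this node is at $\infty$. Then the next run has a nonzero function and no node at $0$. By the same count it has a defective node, which must be at $\infty$. All its other nodes give distinct zeros in $(0,\infty)$, so it has no repeated label. Continuing to the right, we obtain a half-line without repeated labels.

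Suppose instead that the defective node is at $0$. Then the preceding run has a nonzero function and no node at $\infty$. Its nodes have distinct positions, and only a node at $0$ can be defective. So it has a defective node at $0$ and no repeated label. Continuing to the left, we again obtain a half-line without repeated labels.

Both alternatives contradict redundancy.
\end{proof}

\begin{lem}\label{nec}
If \eqref{sup} holds, then $\Lambda$ contains a chain with $\pi(i)=i$.
\end{lem}

\begin{proof}
Let $v(t)=(u_j(t)/W(t))_j\in\ell^1$. Each coordinate of $v$ is monotone on $I_k$, so by \eqref{decay} the total variation of $v$ on $I_k$ is at most $C$. Given $\delta\in(0,1)$, divide each $I_k$ into at most $C/\delta$ intervals, on each of which $v$ has diameter at most $\delta$. Call such an interval $\Delta$ \emph{heavy} if $\sum_{\lambda\in\Lambda\cap\Delta}W(\lambda)^2\ge\delta^2$. Let $X$ consist of one point from each heavy interval. By \eqref{B},
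\[
\nu_k(b)^2\le C\delta\|b\|_\infty^2+C\Big(\sup_{t\in X}|b\cdot v(t)|+\delta\|b\|_\infty\Big)^2 .
\]
So for all small $\delta$ we have $\sup_X|b\cdot v|\ge2c_1\|b\|_\infty$, with $c_1>0$ independent of $\delta$. Fix such a $\delta\le c_1$.

Fix $n$. For $b$ supported in $\{0,\dots,n\}$, the last supremum can be taken over a finite subset of $X$, because $v_0,\dots,v_n$ tend to $0$ at infinity. These functions form a Chebyshev system. The Chebyshev alternation theorem therefore gives a real $b$ supported in $\{0,\dots,n\}$ and points $x_0<\dots<x_n$ of $X$ with
\[
\sup_X|b\cdot v|=1,\qquad b\cdot v(x_i)=(-1)^i .
\]
Then $\|b\|_\infty\le1/(2c_1)$. Let $\Delta_i$ be the heavy interval containing $x_i$, and pick arbitrary points $t_i\in\Delta_i$. Then $(-1)^ib\cdot v(t_i)\ge1/2$.

The matrix $A=(v_j(t_i))_{i,j\le n}$ is strictly totally positive. The identity $b=A^{-1}(Ab)$ and the sign pattern of $A^{-1}$ give $\|A^{-1}\|_{\infty\to\infty}\le1/c_1$. By Proposition \ref{TP} and Jacobi's identity,
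\[
\det A[\alpha]\ge\frac{\det A}{\det A[\alpha^c]}=\frac1{\det A^{-1}[\alpha]}\ge c_1^{\#\alpha}.
\]
Taking $\alpha=\{i\}$ gives $v_i(t_i)\ge c_1$. Taking $\alpha=\{i,i+1\}$ gives
\[
c_1^2\le v_i(t_i)v_{i+1}(t_{i+1})\big(1-e^{-(s_i-s_{i+1})(t_{i+1}-t_i)}\big)\le s_i(t_{i+1}-t_i).
\]
Thus the blocks $\Lambda\cap\Delta_i$, $i\le n$, satisfy \eqref{chain} with $\eps=c_1^2\delta^2$. Since $v_i\ge c_1$ on $\Delta_i$, there are only finitely many possibilities for each $\Delta_i$. A diagonal argument as $n\to\infty$ completes the proof.
\end{proof}

\begin{thm}\label{pos}
Let $\ZZ\subset(0,1)$ be an increasing Carleson sequence, and let $\Lambda\subset[0,\infty)$ satisfy the Bessel condition \eqref{B}.
\begin{enumerate}
\item[(i)] If $\Lambda$ contains a redundant chain, then $\{D^\lambda g\}_{\lambda\in\Lambda}$ is a frame.
\item[(ii)] If $\{D^\lambda g\}_{\lambda\in\Lambda}$ is a frame, then $\Lambda$ contains a chain.
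\item[(iii)] $\{D^\lambda g\}_{\lambda\in\Lambda}$ is a frame if and only if there are real numbers $w_\lambda=O(\|D^\lambda g\|)$ such that
\[
(-1)^j\sum_{\lambda\in\Lambda}w_\lambda u_j(\lambda)\ge1,\qquad j\in\N_0 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Parts (i) and (ii) are Lemmas \ref{suff} and \ref{nec}. For (iii), let $G_{jk}=\sum_\lambda u_j(\lambda)u_k(\lambda)$. By \eqref{band}, $G_{jk}\le C(1+|j-k|)\rho^{|j-k|}$.

Suppose that the system is a frame. Then $G$ is bounded below on $\ell^2$. Lemma \ref{loc}, applied to the seminorms $|(Gb)_k|$, shows that it is bounded below on $\ell^1$. Being symmetric, $G$ therefore maps $\ell^\infty$ onto $\ell^\infty$. Choose a bounded real $a$ with $Ga=((-1)^j)_j$, and put $w_\lambda=F_a(\lambda)$. By \eqref{decay}, $w_\lambda=O(W(\lambda))$, as required.

Conversely, let $w$ be given, and let $\mathcal C=\{b\in\ell^\infty:(-1)^jb_j\ge0\text{ for all }j\}$. For $b\in\mathcal C\cap\ell^1$, the Cauchy--Schwarz inequality on each $I_k$ gives
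\[
\|b\|_1\le\sum_\lambda w_\lambda F_b(\lambda)\le C\sum_k\nu_k(b).
\]
By Lemma \ref{loc}, $\langle Gb,b\rangle\ge c\|b\|_2^2$ on $\mathcal C\cap\ell^2$. The set $\Lambda$ is infinite, since otherwise $\sum_\lambda w_\lambda u_j(\lambda)\to0$. So each section $G_n=(G_{jk})_{j,k\le n}$ is strictly totally positive by the Cauchy--Binet formula. The Perron--Frobenius theorem, applied to $((-1)^{j+k}(G_n^{-1})_{jk})$, shows that the least eigenvalue of $G_n$ has an eigenvector in $\mathcal C$. This eigenvalue is thus at least $c$ for every $n$.
\end{proof}

\section{Separated Sets and the Critical Density}

We keep the assumption $\ZZ\subset(0,1)$. Our first consequence contains the main theorem of \cite{KM}, including its non-integer case.

\begin{cor}\label{sep}
Let $\sup_x\#(\Lambda\cap[x,x+1])<\infty$. Then $\{D^\lambda g\}_{\lambda\in\Lambda}$ is a frame if and only if \eqref{T} holds.
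\end{cor}

\begin{proof}
Condition \eqref{B} holds, and \eqref{T} implies \eqref{count} as before. Fix a small $\delta>0$. For $j=0,1,\dots$, perform the following step twice: take the next $\lceil\delta/s_j\rceil$ points of $\Lambda$ as a block with label $j$, and skip the points that follow within distance $\delta/s_j$.

Up to label $j$, this uses or skips at most $C\delta/s_j+C(j+1)$ points. If $\delta$ is small, this is less than $\eps/s_j$ for all large $j$. By \eqref{count}, the blocks with a large label $j$ then lie in $[0,1/(\eps s_j)]$, so the sum of $u_j^2$ over each of them is at least $\delta e^{-2/\eps}$. The finitely many other blocks only affect the constant in \eqref{chain}. We have built a redundant chain, and Theorem \ref{pos}(i) applies.
\end{proof}

For clustered sets, the relevant density is measured on a logarithmic scale. Say that $\Lambda$ \emph{supports} a ratio $r>1$ if, for some $\eps>0$ and all large $k$, there are sets $\Gamma_k\subset\Lambda\cap[\eps r^k,r^k/\eps]$ with
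\[
\#\Gamma_k\ge\eps r^k,\qquad\min\Gamma_{k+1}-\max\Gamma_k\ge\eps r^k .
\]
Let $r(\Lambda)\in[1,\infty]$ be the infimum of the supported ratios.

\begin{cor}\label{crit}
Let $\#(\Lambda\cap[0,R])\le C(1+R)$. The system $\{D^\lambda g\}_{\lambda\in\Lambda}$ is a frame whenever $\liminf_j s_j/s_{j+1}>r(\Lambda)$. It is not a frame if $s_j=r^{-j}$ with $1<r<r(\Lambda)$. In particular, $\Lambda$ gives a frame for every positive Carleson spectrum if and only if $r(\Lambda)=1$.
\end{cor}

\begin{proof}
Choose a supported ratio $r<\liminf s_j/s_{j+1}$, and put $k(j)=\lfloor\log_r(1/s_j)\rfloor$. For large $j$ we have $k(j+1)-k(j)\ge1$, with strict inequality on an infinite set with bounded gaps. For $j\ge j_0$, give the label $j$ to $\Gamma_{k(j)}$, and also to $\Gamma_{k(j)+1}$ when the inequality is strict. Since $k(j)-j\to\infty$, a large $j_0$ leaves enough earlier sets $\Gamma_k$ for the labels below $j_0$. This is a redundant chain.

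If $s_j=r^{-j}$ and the system is a frame, then the chain given by Lemma \ref{nec} and \eqref{place} show that $\Lambda$ supports $r$.
\end{proof}

\begin{rem}
Neither (i) nor (ii) of Theorem \ref{pos} can be reversed. Our example is of the same kind as the clustered set in \cite{Wu1}. Let $s_j=r^{-j}$. For $a>0$ and small $\eta>0$, let $\Lambda$ consist of $\lceil r^k\rceil$ points in each interval $[ar^k,ar^k+\eta]$, $k\in\N_0$. Then $\Lambda$ contains a chain. It contains no redundant chain, by \eqref{place} and because a cluster of large index meets at most one block.

Consider
\[
S(a)=\sum_{m\in\Z}(-1)^mr^{m/2}e^{-ar^m}.
\]
This function is nonzero by Lemma \ref{QA}, and $S(a/r)=-\sqrt r\,S(a)$. So it has zeros, and it takes arbitrarily large positive values.

Suppose that $S(a)=0$. Let $b_j=(-1)^j$ for $n\le j<2n$ and $b_j=0$ otherwise. On the $k$th cluster,
\[
r^{k/2}|F_b|\le C\big(r^{-|k-n|/2}+r^{-|k-2n|/2}+r^{-k}\big).
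\]
Thus $\sum_\lambda|F_b(\lambda)|^2=O(1)$ while $\|b\|_2^2=n$, and the system is not a frame.

Suppose instead that $S(a)>2+1/(\sqrt r-1)$. Put $w_\lambda=(-1)^kr^{k/2}/\lceil r^k\rceil$ on the $k$th cluster. Then, uniformly in $j$,
\[
(-1)^j\sum_\lambda w_\lambda u_j(\lambda)=\sum_{m\ge-j}(-1)^mr^{m/2}e^{-ar^m}+O(\eta)\ge1
\]
for small $\eta$. By Theorem \ref{pos}(iii), the system is a frame.
\end{rem}

\end{document}
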